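\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sparse halves from one neighbourhood]
{Sparse halves in $K_4$-free graphs from one neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Reiher's theorem that every $K_4$-free
graph on $n$ vertices contains $\lfloor n/2\rfloor$ vertices spanning at most
$n^2/18$ edges, including the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

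A graph on $n$ vertices has at most $\frac14n^2$ edges if it is triangle-free
(Mantel~\cite{M}) and at most $\frac13n^2$ edges if it is $K_4$-free
(Tur\'an~\cite{T}). The second bound is attained only by the tripartite Tur\'an
graph, that is, the complete tripartite graph with three classes of size
$\frac13n$. Erd\H{o}s~\cite{E} asked what happens when only the edges in the
sparsest half of the vertex set are counted. He conjectured that every
triangle-free graph has $\lfloor\frac12n\rfloor$ vertices spanning at most
$\frac1{50}n^2$ edges; see~\cite{BMM,KS,K,NY,Ra} for progress on this problem.

In the tripartite Tur\'an graph, one class together with half of another spans
$\frac1{18}n^2$ edges. Chung and Graham~\cite{CG} and Erd\H{o}s, Faudree,
Rousseau, and Schelp~\cite{EFRS} conjectured that every $K_4$-free graph has a
half at least this sparse. Liu and Ma~\cite{LM} confirmed this for regular
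graphs, and Reiher~\cite{Re} proved it in the following general form.

\begin{thm}[Reiher]\label{thm:main}
Let $G$ be a $K_4$-free graph on $n$ vertices in which any
$\lfloor\frac12n\rfloor$ vertices span at least $\frac1{18}n^2$ edges. Then $6$
divides $n$ and $G$ is the tripartite Tur\'an graph.
\end{thm}

Reiher's proof starts from the bound $e(G)>\frac14n^2$ of Liu and Ma and raises
it to $\frac7{24}n^2$ by a Ramsey--Tur\'an argument resting on a lemma
from~\cite{LPR}. It then counts triangles to find three large independent sets
and ends with a stability analysis of these sets. More recently, Balogh, Buczek,
Grzesik, and Kuc~\cite{BBGK} derived the bound $\frac1{18}n^2$ from a stronger
theorem on balanced bipartitions. They combine flag algebras with a separate
treatment of graphs close to the Tur\'an graph.

The proof below needs none of these steps and quotes only the theorems of Mantel
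and Tur\'an. Reiher showed that an induced \emph{bipartite} subgraph of $G$
cannot have more vertices than the average degree $d$ of
$G$~\cite[Lemma~3.3]{Re}. We show that if $d<\frac23n$, then not even a
\emph{triangle-free} set can have $d$ vertices. Applied to a largest
neighbourhood, this gives the theorem at once. The main new tool is to split a
triangle-free set $Y$ into two independent sets $A$, $B$ and a remainder by
maximising $e(A,B)-\frac12|A||B|$. The halves contained in $Y$ then force $Y$ to
be nearly bipartite, and the halves that leave $Y$ forbid this.

Several ingredients are adapted from earlier work and reproved here. The
computations in Section~\ref{sec:sparse} follow~\cite[Lemmas~3.1 and~4.3]{Re}.
Deleting part of an independent set from a triangle-free set, and the resulting
bound~\eqref{eq:LM}, come from~\cite{LM} and~\cite[Corollary~2.5]{Re}. Averaging
over the cuts defined by neighbourhoods is due to Erd\H{o}s, Faudree, Pach, and
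Spencer~\cite{EFPS}. Counting the non-edges forced by an exceptional vertex, and
placing that vertex where it has fewest neighbours, are standard in stability
arguments (see, e.g.,~\cite{KRS,Re}).

As in~\cite{NY,Ra}, it is convenient to allow fractional halves. A
\emph{weighting} of a graph $G=(V,E)$ on $n$ vertices is a function
$f\colon V\to[0,1]$. We say that $G$ is \emph{locally dense} if
$\sum_{uv\in E}f(u)f(v)\ge\frac1{18}n^2$ for every weighting with
$\sum_{v\in V}f(v)\ge\frac12n$.

\section{Preliminaries}

\subsection{Weightings}
The following standard observation takes care of all rounding.

\begin{lem}\label{lem:round}
If any $\lfloor\frac12n\rfloor$ vertices of an $n$-vertex graph span at least
$\frac1{18}n^2$ edges, then the graph is locally dense.
\end{lem}

\begin{proof}
Take a weighting $f$ of total weight at least $\frac12n$. If two vertices have
weights in $(0,1)$ and we move weight between them, then
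$\sum_{uv\in E}f(u)f(v)$ is a concave function of the amount moved. So we can
bring one of the two weights to $0$ or $1$ without increasing this sum. After
repeating this step, at most one weight lies in $(0,1)$, and so at least
$\lfloor\frac12n\rfloor$ vertices have weight $1$.
\end{proof}

Our goal is the next statement, in which $G$ is not assumed to be $K_4$-free.

\begin{prop}\label{prop:main}
Let $G$ be a locally dense graph on $n$ vertices whose average degree $d$ is an
integer less than $\frac23n$. Then every set of $d$ vertices contains a triangle.
\end{prop}

To deduce Theorem~\ref{thm:main}, replace each vertex of $G$ by $n$ pairwise
non-adjacent twins. The resulting graph $H$ is $K_4$-free, has $n^2$ vertices,
and has the integral average degree $2e(G)$. It is also locally dense. Indeed,
$G$ is locally dense by Lemma~\ref{lem:round}, and averaging a weighting of $H$
over each class of twins gives a weighting of $G$, with the total weight divided
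by $n$ and the sum over the edges divided by $n^2$. Some vertex of $H$ has at
least $2e(G)$ neighbours, and there is no triangle among them. Hence
Proposition~\ref{prop:main} gives $2e(G)\ge\frac23n^2$. By Tur\'an's theorem,
$3$ divides $n$ and $G$ is the tripartite Tur\'an graph. If $n$ were odd, one
class and $\lfloor\frac12n\rfloor-\frac13n<\frac16n$ vertices of another class
would span fewer than $\frac1{18}n^2$ edges. So $6$ divides $n$.

\subsection{Normalisation}
From now on $G=(V,E)$ is a locally dense graph on $n$ vertices, and \emph{we
count vertices in units of $n$ and edges in units of $n^2$}. Thus $|V|=1$, and
$e(X)$ and $e(X,X')$ are the numbers of edges within $X$ and between disjoint
sets $X$, $X'$, divided by $n^2$. We put $d_X(v)=|N(v)\cap X|$ and
$\gamma=e(V)$. For a weighting $f$ we write $|f|=n^{-1}\sum_vf(v)$ and
$e(f)=n^{-2}\sum_{uv\in E}f(u)f(v)$, so that $|f|\ge\frac12$ implies
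$e(f)\ge\frac1{18}$. The weighting $\one_X/(2|X|)$ shows that
\begin{equation}\label{eq:large}
  e(X)\ge\tfrac29|X|^2\qquad\text{whenever } |X|\ge\tfrac12\,.
\end{equation}

\subsection{Inequalities}
Two numerical facts will be needed at the end of the proof.

\begin{fact}\label{fact:1}
If $\frac12\le y\le\frac23$, then
$\sqrt{\frac{2y}{3(1-y)}}\ge\frac32y+\frac19(3y-1)$.
\end{fact}

\begin{proof}
The right side equals $\frac1{18}(33y-2)$, so we need $(1-y)(33y-2)^2\le216y$.
This follows from $(33y-2)^2=121y(9y-1)-(11y-4)\le121y(9y-1)$ and
$(1-y)(9y-1)\le\frac{16}9$.
\end{proof}

\begin{fact}\label{fact:2}
Let $0<\eps\le\frac16$ and $g=1-3\eps$. If $s,z\ge0$ satisfy
$s^2\le\frac16g^2(\eps-z)$, then
\[
  zs+\tfrac14z^2\le\tfrac1{48}
  \quad\text{and}\quad
  \tfrac{17}8\bigl(zs+\tfrac14z^2\bigr)
  <\bigl(\tfrac34+\tfrac12g\bigr)\eps^2+\tfrac19\bigl(g-\tfrac12\bigr)gz\,.
\]
\end{fact}

\begin{proof}
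We have $z\le\eps$ and $s\le\frac16g$, so
$zs+\frac14z^2\le\frac16\eps g+\frac14\eps^2\le\frac1{72}+\frac1{144}=\frac1{48}$.
Since $4\cdot\frac1{18}\cdot\frac{17}5>\frac16(\frac{17}8)^2$, the AM--GM
inequality gives $\frac{17}8s\le g\bigl(\frac1{18}+\frac{17}5(\eps-z)\bigr)$.
Moreover, $\frac{17}{32}z^2\le\frac35gz^2+\frac34(1-g)\eps^2$ and
$\frac19(g-\frac12)=\frac1{18}-\frac13\eps$. Therefore
\begin{align*}
  \tfrac{17}8\bigl(zs+\tfrac14z^2\bigr)-\tfrac19\bigl(g-\tfrac12\bigr)gz
  &\le g\bigl(\tfrac{17}5z(\eps-z)+\tfrac13\eps z+\tfrac35z^2\bigr)
       +\tfrac34(1-g)\eps^2\\
  &= g\bigl(\tfrac{56}{45}\eps^2-\tfrac{14}5(z-\tfrac23\eps)^2\bigr)
       +\tfrac34(1-g)\eps^2\,,
\end{align*}
and it remains to note that $\frac{56}{45}<\frac54$.
\end{proof}

\section{Two sparse sets}\label{sec:sparse}

Two disjoint sparse sets can both be completed to halves by sharing the
remaining vertices between them. This forces many edges outside their union.

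\begin{lem}\label{lem:two}
Let $A,B\subseteq V$ be disjoint with $|A|,|B|<\frac12$, and put
$\theta=\frac{1/2-|A|}{1-|A|-|B|}$. Then
\[
  \gamma-e(A\cup B)\ge
  \frac{\frac1{18}-e(A)}{\theta}+\frac{\frac1{18}-e(B)}{1-\theta}\,.
\]
\end{lem}

\begin{proof}
Let $C=V\setminus(A\cup B)$. The weightings $\one_A+\theta\one_C$ and
$\one_B+(1-\theta)\one_C$ both have total weight $\frac12$. Hence
\[
  \frac{\frac1{18}-e(A)}{\theta}\le e(A,C)+\theta e(C)
  \quad\text{and}\quad
  \frac{\frac1{18}-e(B)}{1-\theta}\le e(B,C)+(1-\theta)e(C)\,.
\]
The right sides add up to $\gamma-e(A\cup B)$.
\end{proof}

\begin{cor}\label{cor:two}
If $A,B\subseteq V$ are disjoint and $\omega=e(A)+e(B)\le\frac1{48}$, then
\[
  e(A\cup B)\le\gamma-\tfrac29+\tfrac{17}8\omega\,.
\]
\end{cor}

\begin{proof}
By~\eqref{eq:large} we have $|A|,|B|<\frac12$. The positive numbers
$\alpha=\frac1{18}-e(A)$ and $\beta=\frac1{18}-e(B)$ satisfy
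$\alpha\beta\ge\frac1{18}(\frac1{18}-\omega)$. So Lemma~\ref{lem:two} and the
Cauchy--Schwarz inequality give
\[
  \gamma-e(A\cup B)\ge\bigl(\sqrt\alpha+\sqrt\beta\,\bigr)^2
  \ge\tfrac19-\omega+\tfrac19\sqrt{1-18\omega}\,.
\]
Now apply $\sqrt{1-x}\ge1-\frac9{16}x$, which holds for $0\le x\le\frac38$, to
$x=18\omega$.
\end{proof}

\section{Two independent sets}

In this section $Y\subseteq V$ is a non-empty set containing no triangle. We
write $y=|Y|$ and $e(Y)=\frac12\rho y^2$. Among all pairs of disjoint sets
$A,B\subseteq Y$ choose one that maximises
\[
  \Phi(A,B)=e(A,B)-\tfrac12|A||B|
\]
and, subject to this, minimises $|A|+|B|$. Put $Z=Y\setminus(A\cup B)$ and
\[
  a=|A|,\quad b=|B|,\quad z=|Z|,\quad t=a+b,\quad m=e(A,B).
\]
Finally, let
\[
  s=\sqrt{\tfrac14t^2-m}
  \quad\text{and}\quad
  \delta=\max\bigl\{0,\sqrt{12m}-\tfrac32t\bigr\}\,.
\]
The first two lemmas do not use local density.

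\begin{lem}\label{lem:pair}
The sets $A$ and $B$ are independent, and $m\ge\rho(3\rho-1)y^2$. Moreover, every
$w\in Z$ satisfies
\begin{equation}\label{eq:Z}
  \min\{d_A(w),d_B(w)\}\le s
  \quad\text{and}\quad
  d_A(w)+d_B(w)\le\tfrac12t-\delta\,.
\end{equation}
\end{lem}

\begin{proof}
Deleting a vertex $v$ from $A$ decreases $\Phi$, so $d_B(v)>\frac12b$. Thus any
two vertices of $A$ have a common neighbour in $B$ and cannot be adjacent. By
symmetry, $B$ is independent too.

For $v\in Y$ the set $S_v=N(v)\cap Y$ is independent. Hence the mean of
$e(S_v,Y\setminus S_v)$ over $v\in Y$ equals the mean of $d_Y(v)^2$, and the mean
of $\Phi(S_v,Y\setminus S_v)$ equals that of $\frac32d_Y(v)^2-\frac12y\,d_Y(v)$.
As $d_Y$ has mean $\rho y$, convexity yields
\[
  m\ge2m-ab=2\Phi(A,B)\ge\rho(3\rho-1)y^2\,.
\]

Now let $w\in Z$, $p=d_A(w)$, and $q=d_B(w)$. Adding $w$ to $A$ or to $B$ does
not increase $\Phi$, so $p\le\frac12a$ and $q\le\frac12b$. In particular,
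$p+q\le\frac12t$. No edge joins two neighbours of $w$ in $Y$, whence
$pq\le ab-m\le s^2$ and $\min\{p,q\}\le s$. Furthermore,
\[
  3m\le3(ab-pq)=(2a-p)(2b-q)-(a-2p)(b-2q)\le\tfrac14(2t-p-q)^2\,,
\]
so $p+q\le2t-\sqrt{12m}$. The two bounds on $p+q$ give~\eqref{eq:Z}.
\end{proof}

\begin{lem}\label{lem:dense}
If $e(Y)\ge\frac29y^2$, then
\[
  \delta>\tfrac1{10}y\,,\qquad
  \delta\ge\sqrt{12e(Y)}-\tfrac32y\,,\qquad\text{and}\qquad
  a,b>\tfrac14y\,.
\]
\end{lem}

\begin{proof}
As $\rho\ge\frac49$, Lemma~\ref{lem:pair} gives $t^2\ge4m\ge\frac{16}{27}y^2$.
So $t>\frac34y$ and $z<\frac14y$. By~\eqref{eq:Z}, Mantel's bound
$e(Z)\le\frac14z^2$, and $t=y-z$ we have
\begin{align*}
  \tfrac83y^2\le12e(Y)
  &\le\bigl(\delta+\tfrac32t\bigr)^2+12z\bigl(\tfrac12t-\delta\bigr)+3z^2\\
  &=\bigl(\delta+\tfrac32y\bigr)^2+\tfrac32z(y-10\delta)-\tfrac34z^2\,.
\end{align*}
If $\delta\le\frac1{10}y$, the last expression is at most
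\[
  \bigl(\delta+\tfrac32y\bigr)^2+\tfrac38y(y-10\delta)
  =\tfrac{21}8y^2-\delta\bigl(\tfrac34y-\delta\bigr)<\tfrac83y^2\,,
\]
which is impossible. So $\delta>\frac1{10}y$, and therefore
$12e(Y)\le(\delta+\frac32y)^2$. In particular,
$\delta\ge(\sqrt{8/3}-\frac32)t$ and
$\sqrt{12m}=\delta+\frac32t\ge\sqrt{8/3}\,t$. This gives
$ab\ge m\ge\frac29t^2$, whence $a,b\ge\frac13t>\frac14y$.
\end{proof}

It remains to compare these bounds with those of Section~\ref{sec:sparse}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that some set $Y$ with $y=|Y|=2\gamma<\frac23$ contains no triangle. By
\eqref{eq:large} we have $\gamma\ge\frac29$, so $y\ge\frac49$. We keep the
notation of this section.

\medskip
\noindent\emph{First Case: $y<\frac12$.}
\smallskip

Lemma~\ref{lem:two}, applied to the sets $Y$ and $\varnothing$, rearranges to
\[
  e(Y)\ge\tfrac29(1-y)^2-\tfrac12y(1-2y)
  =\tfrac29y^2-\bigl(\tfrac12-y\bigr)\bigl(y-\tfrac49\bigr)
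  \ge\tfrac29y^2-\tfrac1{1296}>\tfrac3{14}y^2\,,
\]
where the last step uses $y\ge\frac49$. Thus $\rho>\frac37$, and
Lemma~\ref{lem:pair} gives $m>\frac6{49}y^2>\frac19y^2$. But $A$ and $B$ are
independent, so Corollary~\ref{cor:two} yields the contradiction
\[
  m\le\tfrac12y-\tfrac29=\tfrac19y^2-\tfrac1{18}(1-2y)(4-y)<\tfrac19y^2\,.
\]

\medskip
\noindent\emph{Second Case: $y\ge\frac12$.}
\smallskip

By~\eqref{eq:large}, Lemma~\ref{lem:dense} applies. Put
\[
  \eps=\tfrac23-y\,,\qquad g=1-3\eps=3y-1\,,\qquad r=y-\tfrac12\,.
\]
Then $0<\eps\le\frac16$, $\frac12\le g<1$, and $0\le r<\frac14y<\min\{a,b\}$.
We measure the shortage of edges at $Z$ by
\[
  Q=\tfrac12zt+\tfrac14z^2-e(Z,A\cup B)-e(Z)\,,
\]
so that
\begin{equation}\label{eq:eY}
  e(Y)=\tfrac14y^2-s^2-Q\,.
\end{equation}

The weighting $\one_Y-\frac ra\one_A$ has total weight $\frac12$. As $A$ is
independent, its value under $e(\cdot)$ is $e(Y)$ minus $r$ times the mean of
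$d_Y$ over $A$. The same holds with $B$ in place of $A$. Writing $D$ for the mean
of $d_Y$ over $A\cup B$, we obtain
\begin{equation}\label{eq:half}
  e(Y)-rD\ge\tfrac1{18}\,.
\end{equation}
Each of the next two claims comes from a lower bound on $D$.

\begin{clm}\label{clm:Q}
We have $Q\ge\frac19gz$.
\end{clm}

\begin{proof}
By~\eqref{eq:Z} and Mantel's theorem, $Q\ge\delta z$. For the same reasons, if
$Z\ne\varnothing$, then the mean of $d_Y$ over $Z$ is at most
$\frac12t-\delta+\frac12z<\frac25y$. This is less than the mean
$2e(Y)/y\ge\frac49y$ of $d_Y$ over $Y$. Hence $D\ge2e(Y)/y$,
and~\eqref{eq:half} gives
\begin{equation}\label{eq:LM}
  e(Y)\ge\frac{y}{18(1-y)}\,.
\end{equation}
Now Lemma~\ref{lem:dense} and Fact~\ref{fact:1} show that $\delta\ge\frac19g$.
\end{proof}

\begin{clm}\label{clm:budget}
We have $s^2+(g+\frac12)Q\le\frac16\eps g^2$.
\end{clm}

\begin{proof}
Put $\lambda=r/t$ and note that $\lambda<\frac12$. Since $e(Z)\le\frac14z^2$,
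\[
  tD=2m+e(Z,A\cup B)\ge\tfrac12ty-2s^2-Q\,.
\]
Substituting this and~\eqref{eq:eY} into~\eqref{eq:half}, we get
\begin{equation}\label{eq:lambda}
  (1-2\lambda)s^2+(1-\lambda)Q\le\tfrac14y(1-y)-\tfrac1{18}=\tfrac1{12}\eps g\,.
\end{equation}
By Claim~\ref{clm:Q} this implies $(1-\lambda)z\le\frac34\eps$. So
$z\le\frac32\eps$ and $t=\frac23-\eps-z\ge\frac23-4\eps=4r$. Hence
$\lambda\le\frac14$, which improves the bound on $z$ to $z\le\eps$. It follows
that $t\ge\frac23g$ and, as $r=\frac16(2g-1)$, that
$\lambda\le\frac12-\frac1{4g}$. Inserting this into~\eqref{eq:lambda} and
multiplying by $2g$ proves the claim.
\end{proof}

Since $g+\frac12\ge\frac32g$, the two claims give $s^2\le\frac16g^2(\eps-z)$, so
Fact~\ref{fact:2} applies. Extend $A$ and $B$ to a partition $Y=A'\cup B'$ by
adding each $w\in Z$ to $A$ if $d_A(w)\le s$, and to $B$ otherwise.
By~\eqref{eq:Z} and Mantel's theorem,
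\[
  \omega=e(A')+e(B')\le zs+\tfrac14z^2\le\tfrac1{48}\,.
\]
Corollary~\ref{cor:two} and~\eqref{eq:eY}, followed by Claims~\ref{clm:budget}
and~\ref{clm:Q}, now yield
\begin{align*}
  \tfrac{17}8\bigl(zs+\tfrac14z^2\bigr)
  &\ge e(Y)-\tfrac12y+\tfrac29
   =\tfrac16\eps+\tfrac14\eps^2-s^2-Q\\
  &\ge\tfrac16\eps(1-g^2)+\tfrac14\eps^2+\bigl(g-\tfrac12\bigr)Q\\
  &\ge\bigl(\tfrac34+\tfrac12g\bigr)\eps^2+\tfrac19\bigl(g-\tfrac12\bigr)gz\,.
\end{align*}
This contradicts Fact~\ref{fact:2}. So Proposition~\ref{prop:main} is proved, and
with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
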